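\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb E}

\begin{document}

\title{On the equivalence of ensembles at finite size:
a geometrical bound with an absolute constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the equiprobable distribution on the volume enclosed by an energy
surface, for $N$ identical components whose volume entropy is concave. This
covers every confining convex energy in any dimension, and every power law.
We prove that the law of $k$ components is within $60k/N$ of the
Boltzmann-Gibbs law in total variation, for all $k$, all $N$ and all energies.
The constant does not depend on the system, and the order $k/N$ is optimal.
The result extends to non-identical components. It also extends to an arbitrary
interacting environment, at every energy where the total entropy has a
supporting line. At such energies the momenta of an interacting classical system
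obey a Maxwellian bound with a sharp constant. The appendix transfers the bounds
for identical components to the microcanonical ensemble.
\end{abstract}

\maketitle

A system in equilibrium can be described by fixing its energy, by fixing its
temperature, or by giving equal weight to all the states below an energy $E$.
L\'opez-Ruiz, Sa\~nudo and Calbet \cite{lsc} studied this third description, the
volume ensemble. They showed that, as $N\to\infty$, one coordinate of an
$N$-dimensional ball becomes Maxwellian and one coordinate of a pyramid becomes
exponential. They asked for the corresponding law on $\sum_i x_i^b\le E$, and
they suggested that the three ensembles agree for well-behaved systems.

Much is known about these questions. Diaconis and Freedman \cite{df1} gave
explicit errors of order $k/N$ for $k$ coordinates of the sphere and of the
simplex. Power laws are treated in Refs.~\onlinecite{rr,lsc2}. These works rest
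on exact formulas. For other energies one uses limit theorems for sums
\cite{df2,dz,bw}. The closest result is that of Johnston and Prochno \cite{jp}.
For the uniform law on $\sum_i\varphi(x_i)\le N\epsilon$, $x_i\in\mathbb R$, they
obtain the error $C(\varphi,\epsilon)\,k/N$. The constant is unspecified and
depends on the potential and on the energy, so the bound gives no control when
these vary with $N$.

Two recent works allow non-identical coordinates. Bednorz, Martynek and Meller
\cite{bmm} compare a generalized Orlicz ball with a product law up to absolute
factors, in convex order and in expected seminorms. Arnese and Lacker \cite{al}
treat all log-concave laws with a correlation matrix of bounded norm. They show
that the average $k$-marginal is within $O(kN^{-1/6}\ln^{1/3}N)$ of a product law.

Here we remove all dependence on the system and on the energy. For identical
components with concave volume entropy we prove
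\begin{equation}
d\big(P_k,\gamma_\beta^{\otimes k}\big)\le 60\,\frac kN
\qquad(1\le k\le N,\ E>0).
\label{main}
\end{equation}
In this formula $P_k$ is the law of $k$ components, $\gamma_\beta$ is the
Boltzmann-Gibbs law, and $d(P,Q)=\sup_C|P(C)-Q(C)|$. The inverse temperature
$\beta$ is the logarithmic derivative of the enclosed volume, as defined by Gibbs
and Hertz \cite{hhd}. We obtain in fact a pointwise bound on the density.
No limit theorem is used, and the class contains systems whose total energy is far
from Gaussian however large $N$ is. Ref.~\onlinecite{jp} also covers potentials
with non-concave entropy. We show that without concavity no absolute constant
exists.

We first reduce the problem to a comparison of two maxima. The comparison is
explicit for power laws, where it gives the Maxwellian distribution in the
presence of interactions. We then make it in general, by means of the sections of
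a random box. Three examples delimit the result and lead to an open problem.
The energy surface is treated in the appendix.

\section*{Derivation of the marginal distribution from the enclosed volumes}

A {\it component} is a $\sigma$-finite measure space $(\Omega_i,\mu_i)$ with a
measurable energy $H_i:\Omega_i\to[0,\infty)$. Its volume, partition function and
Boltzmann-Gibbs law are
\begin{equation}
V_i(u)=\mu_i\{H_i\le u\},\qquad Z_i(\beta)=\int e^{-\beta H_i}d\mu_i,\qquad
d\gamma_i=\frac{e^{-\beta H_i}}{Z_i(\beta)}\,d\mu_i .
\end{equation}
We call the component {\it concave} if $\ln V_i$ is finite and concave on
$(0,\infty)$, and $Z_i(\beta)<\infty$ for all $\beta>0$. We allow $V_i(0)>0$.

A convex energy with infimum zero and bounded sublevel sets, on a convex domain
of $\mathbb R^m$ with Lebesgue measure, is a concave component. Indeed,
$V_i^{1/m}$ is then concave by the Brunn-Minkowski inequality. The energy $x^b$
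on $(0,\infty)$ is a concave component for every $b>0$.

Take $N$ concave components, indexed by $I=\{1,\dots,N\}$. For $B\subset I$, let
$\mu_B$, $\gamma_B$, $Z_B$ be the products over $B$, and put
$H_B=\sum_{i\in B}H_i$ and $V_B(u)=\mu_B\{H_B\le u\}$. By convention
$V_\emptyset(u)=\mathbf 1_{u\ge0}$. The volume ensemble $P$ at energy $E>0$ is the
normalized restriction of $\mu_I$ to $\{H_I\le E\}$. Its marginal on
$A\subset I$ is denoted by $P_A$.

The following closure property is a form of a theorem of Barlow, Marshall and
Proschan \cite{bmp}.

\medskip\noindent{\bf Lemma 1.} {\it Every $V_B$ is log-concave.}

\smallskip\noindent{\it Proof.}
Let $q_i(y)=\inf\{u\ge0:V_i(u)\ge e^y\}\in[0,\infty]$. The epigraph of $q_i$ is
$\{(y,u):y\le\ln V_i(u)\}$, so $q_i$ is convex. The image of $e^y\,dy$ under
$q_i$ gives mass $V_i(u)$ to $[0,u]$. Therefore
\[
V_B(u)=\int_{\mathbb R^B}e^{\sum_i y_i}\,
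\mathbf 1\Big\{\sum_i q_i(y_i)\le u\Big\}\,dy .
\]
The integrand is log-concave in $(y,u)$, and marginals of log-concave functions
are log-concave \cite{prekopa}. \hfill$\square$
\medskip

Fix $\beta>0$. Let $U_i$ be independent, with the law of $H_i$ under $\gamma_i$,
and put $U_B=\sum_{i\in B}U_i$. As in Refs.~\onlinecite{bgmn,bmm}, we represent
the unused energy by an independent exponential variable $Y$ of rate $\beta$.
The density of $U_B+Y$ is
\begin{equation}
g_B(t)=\Ex\big[\beta e^{-\beta(t-U_B)}\mathbf 1_{U_B\le t}\big]
=\frac{\beta e^{-\beta t}V_B(t)}{Z_B}.
\label{g}
\end{equation}
It is log-concave, and continuous on $[0,\infty)$, so it attains a maximum
$M_B=M_B(\beta)$. For disjoint $B$ and $C$ we have
$g_{B\cup C}(t)=\Ex\,g_B(t-U_C)$ at every $t$. Hence $M_{B\cup C}\le M_B$.

The maximum $M$ and the variance $v$ of a log-concave density on the line satisfy
$1/12\le M^2v\le1$ (see Ref.~\onlinecite{bc}). Thus
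\begin{equation}
\frac1{12}\le M_B^2\,v_B\le1,\qquad
v_B=\beta^{-2}+\sum_{i\in B}{\rm Var}\,U_i .
\label{var}
\end{equation}

The density of $P_A$ with respect to $\mu_A$ is $V_{I\setminus A}(E-H_A)/V_I(E)$.
Choose
\begin{equation}
\beta=(\ln V_I)'(E),
\label{hertz}
\end{equation}
where, at a corner, any value between the one-sided derivatives may be taken.
If $\beta=0$, then $V_I(E)$ is the whole mass of $\mu_I$, and $P=\gamma_I$
exactly. If $\beta>0$, Lemma 1 shows that $g_I$ is maximal at $E$, and so
\begin{equation}
\frac{dP_A}{d\gamma_A}=\frac{g_{I\setminus A}(E-H_A)}{g_I(E)}
\le\frac{M_{I\setminus A}}{M_I}.
\label{ratio}
\end{equation}
For probability measures, $(1-\eta)P\le Q$ implies $d(P,Q)\le\eta$. As in
Ref.~\onlinecite{df1}, it is therefore enough to bound this ratio from above.

For identical components we write $V_n$ and $M_n$ for a group of $n$ of them, and
$Z$ and $\gamma_\beta$ for a single one. In this case we can also add an
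{\it environment}. This is any further component $(\Omega_0,\mu_0,H_0)$ with
$\mu_0\{H_0\le u\}<\infty$ for all $u$. It need not be concave, and it may contain
arbitrary internal interactions. Put
\begin{equation}
W_n(t)=\int V_n(t-H_0)\,d\mu_0 .
\end{equation}
When $W_N(E)>0$, let $P_k$ be the law of $k$ of the identical components in the
volume ensemble on $\{H_0+H_I\le E\}$. For $\beta>0$ define
\begin{equation}
\Delta=\sup_t\big[\ln W_N(t)-\ln W_N(E)-\beta(t-E)\big]\in[0,\infty].
\label{gap}
\end{equation}
Thus $\Delta=0$ exactly when the total entropy $\ln W_N$ has a supporting line of
slope $\beta$ at $E$. A one-point environment of zero energy gives back the
previous setting, where the choice (\ref{hertz}) makes $\Delta=0$.

\medskip\noindent{\bf Lemma 2.} {\it Take $N$ identical concave components and
$1\le k<N$. Suppose that $0<\rho\le1$ and that
$M_N(\beta')\ge\rho M_{N-k}(\beta')$ for every $\beta'>0$. Then, for every
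environment, every $\beta>0$ and every $t$,
\begin{equation}
\rho\,W_{N-k}(t)\le e^{\Delta}\,Z(\beta)^{-k}\,e^{\beta(t-E)}\,W_N(E).
\label{transfer}
\end{equation}
In particular $\rho P_k\le e^{\Delta}\gamma_\beta^{\otimes k}$.}

\smallskip\noindent{\it Proof.}
Let $\bar u$ be the mean energy under $\gamma_\beta$. We claim that
\begin{equation}
V_N(t+k\bar u)\ge\rho\,\big[Z(\beta)e^{\beta\bar u}\big]^k\,V_{N-k}(t)
\qquad\text{for all }t.
\label{harnack}
\end{equation}
This is trivial for $t<0$, so by right-continuity we may take $t>0$. Let
$\beta'\ge0$ be the slope of a supporting line of $\ln V_N$ at $t+k\bar u$.
If $\beta'>0$, the maximum $M_N(\beta')$ is attained at that point. The hypothesis
and Eq.~(\ref{g}) then give
\[
V_N(t+k\bar u)\ge\rho\,\big[Z(\beta')e^{\beta'\bar u}\big]^k\,V_{N-k}(t).
\]
This also holds if $\beta'=0$, since the left side is then $Z(0)^N<\infty$.
Jensen's inequality under $\gamma_\beta$ gives
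$Z(\beta')/Z(\beta)\ge e^{-(\beta'-\beta)\bar u}$, which proves the claim.

Inequality (\ref{harnack}) is linear in the volumes. Replacing $t$ by $t-H_0$ and
integrating, we find that it holds with $W$ in place of $V$. Bounding
$W_N(t+k\bar u)$ by Eq.~(\ref{gap}) gives Eq.~(\ref{transfer}). Finally, $P_k$ has
density $W_{N-k}(E-h)/W_N(E)$, where $h$ is the energy of the $k$ components.
\hfill$\square$

\section*{Derivation of the Maxwellian distribution in an interacting system}

Suppose that each component has volume $c\,u^{1/b}$, with $b,c>0$. The case $b=2$
is a momentum coordinate, with the mass absorbed by a change of scale. The case
$b=1$ is the wealth of an agent in Ref.~\onlinecite{lsc}.

\medskip\noindent{\bf Theorem 1.} {\it For $N$ such components, any environment,
any $E$ with $W_N(E)>0$, any $\beta>0$ and $1\le k<N$,}
\begin{equation}
P_k\le e^{\Delta}\Big(1-\frac kN\Big)^{-1/2}\gamma_\beta^{\otimes k}.
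\label{maxwell}
\end{equation}

\noindent{\it Proof.}
The density (\ref{g}) of $n$ components is a gamma density of shape $a+1$, where
$a=n/b$. By Binet's formula for the remainder in Stirling's approximation,
\[
M_n=\beta\,\frac{a^ae^{-a}}{\Gamma(a+1)}
=\frac{\beta\,e^{-\vartheta(a)}}{\sqrt{2\pi a}},\qquad
\vartheta(a)=2\int_0^\infty\frac{\arctan(s/a)}{e^{2\pi s}-1}\,ds .
\]
Since $\vartheta$ decreases, $M_N\ge\sqrt{1-k/N}\,M_{N-k}$ at every temperature.
Lemma 2 concludes the proof. \hfill$\square$
\medskip

Without an environment and with $E=N\epsilon$, Eq.~(\ref{hertz}) gives
$\beta=1/(b\epsilon)$. We recover the known law proportional to
$e^{-x^b/b\epsilon}$, proposed in Ref.~\onlinecite{lsc}. In this case
Eq.~(\ref{ratio}) is an equality at $H_A=kE/N$. Since $\vartheta(a)\to0$ as
$a\to\infty$, the factor $(1-k/N)^{-1/2}$ is sharp in the limit $(N-k)/b\to\infty$.

The environment is what takes Theorem 1 beyond the ideal gas. Consider a
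Hamiltonian
\[
\sum_{i=1}^Np_i^2+\Phi(q),
\]
where $\Phi\ge0$ is any potential whose sublevel sets have finite volume. The
positions $q$ form an environment. At every energy where the entropy has a
supporting line, the law of $k$ momenta is therefore within
$1-\sqrt{1-k/N}\le k/N$ of the Maxwellian. Nothing is assumed about the range of
the interaction or the decay of correlations.

Supporting lines are the criterion of Ellis, Haven and Turkington \cite{eht} for
equivalence of ensembles in the thermodynamic limit. Here the same criterion
gives an inequality at each finite $N$.

\section*{General derivation of the Boltzmann-Gibbs distribution}

For general components there is no formula for the maxima $M_B$. The main result
is the following.

\medskip\noindent{\bf Theorem 2.} {\it Take any $N$ concave components and any
$E>0$, and let $\beta$ be given by Eq.~(\ref{hertz}). There are weights $w_i\ge0$
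with $\sum_iw_i\le1$, equal for identical components, such that for every
$A\subset I$
\begin{equation}
\big(1-60\,w(A)\big)P_A\le\gamma_A,\qquad w(A)=\sum_{i\in A}w_i .
\end{equation}
Hence $d(P_A,\gamma_A)\le60\,w(A)$, and the average of $d(P_A,\gamma_A)$ over the
sets of size $k$ is at most $60k/N$. For identical components Eq.~(\ref{main})
holds.}

\smallskip\noindent{\it Proof.}
The case $\beta=0$ is trivial. By Eq.~(\ref{ratio}), it suffices to construct,
for each $\beta>0$, weights such that
\begin{equation}
1-\frac{M_I}{M_{I\setminus A}}\le60\,w(A)\qquad\text{for all }A\subset I.
\label{key}
\end{equation}
Let $U_i'$ be independent copies of the $U_i$. Put $D_i=U_i-U_i'$ and
$D_A=\sum_{i\in A}D_i$.

\medskip\noindent{\it Step 1: each energy is uniform on a random segment.}
We show that $U_i$ has the law of $X_i+L_i\Theta_i$, where $L_i\ge0$, the variable
$\Theta_i$ is uniform on $[0,1]$ and independent of $(X_i,L_i)$, and
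\begin{equation}
\Pr(L_i\Theta_i>r)\ge\tfrac12\Pr(|D_i|>r)\qquad\text{for all }r\ge0.
\label{segment}
\end{equation}
The construction is a variant of Khinchine's representation of unimodal laws.

Drop the index. Let $\nu$ be the law of $U$ and $F$ its distribution function.
The right derivative $\ell$ of $\ln V$ is nonnegative and nonincreasing. Apart
from a possible atom at zero, $\nu$ has the density
$f(u)=e^{-\beta u}\ell(u)V(u)/Z$. Integration by parts gives
$ZF(u)=e^{-\beta u}V(u)+\beta\int_0^ue^{-\beta x}V(x)\,dx$. So, for $u>0$,
\[
\lambda(u):=\frac{f(u)}{F(u)}
=\ell(u)\Big[1+\beta\int_0^\infty e^{\beta y}\,\frac{V(u-y)}{V(u)}\,dy\Big]^{-1}.
\]
By log-concavity, $V(u-y)/V(u)$ is nondecreasing in $u$. Hence $\lambda$ is
nonincreasing. It is right-continuous, and it tends to zero at infinity because
$\int_1^\infty\lambda=-\ln F(1)<\infty$. Thus $\lambda(u)=\kappa((u,\infty))$ for a
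measure $\kappa$ on $(0,\infty)$, and
\begin{equation}
f(u)=F(u)\lambda(u)=\iint\mathbf 1\{x\le u<z\}\,\nu(dx)\,\kappa(dz).
\label{mixture}
\end{equation}

Give the pair $(X,X+L)$ the law
$\nu(\{0\})\,\delta_{(0,0)}+(z-x)_+\,\nu(dx)\kappa(dz)$. By Eq.~(\ref{mixture}),
this is a probability measure and $X+L\Theta$ has law $\nu$. Since $\lambda\ge f$,
\[
\Pr(L\Theta>r)=\int\nu(dx)\int_{x+r}^\infty\lambda(u)\,du
\ge\Pr(U-U'>r).
\]
By symmetry the last probability is $\frac12\Pr(|D|>r)$, which proves
Eq.~(\ref{segment}).

\medskip\noindent{\it Step 2: the effect of an energy shift.}
For $C\subset I$, let $\tau_C(x)$ be the distance $d$ between the laws of $U_C$
and $U_C+x$. It is even in $x$. For $y\ge0$ define
\[
\phi_s(y)=\min(1,2y/s)\quad(s>0),\qquad \phi_0(y)=\mathbf 1_{y>0}.
\]
Each $\phi_s$ is concave and nondecreasing, with $\phi_s(0)=0$.

Condition on the pairs $(X_i,L_i)$, $i\in C$. The energies are then uniform in a
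box, whose squared diagonal is $s=\sum_{i\in C}L_i^2$. By Ball's theorem
\cite{ball}, every hyperplane section of the unit cube has volume at most
$\sqrt2$. So, if $s>0$, the conditional density $p$ of $U_C$ is at most
$\sqrt{2/s}$. It is log-concave, hence unimodal, and therefore
\[
\tfrac12\int|p(u)-p(u-x)|\,du\le|x|\sup p\le|x|\sqrt{2/s}.
\]
The squared conditional distance is thus at most $\phi_s(x^2)$, and this is also
true for $s=0$. Convexity of $d$ and the Cauchy-Schwarz inequality give
\begin{equation}
\tau_C(x)^2\le\Ex\,\phi_{\sum_{i\in C}L_i^2}(x^2).
\label{shift}
\end{equation}

\medskip\noindent{\it Step 3: the loss in the maximum is of second order.}
Put $B=I\setminus A$, and let $t$ be a point where $g_B$ is maximal. We evaluate
$g_I$ at the random point $t+U_A'$:
\[
M_I\ge\Ex\,g_I(t+U_A')=\Ex\,g_B(t-D_A).
\]
Since $D_A$ is symmetric,
\begin{equation}
0\le M_B-M_I\le\tfrac12\,\Ex\big[2g_B(t)-g_B(t-D_A)-g_B(t+D_A)\big].
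\label{second}
\end{equation}

Split $B$ into three disjoint sets $B_1,B_2,B_3$, possibly empty. We place one
difference on each of two independent blocks, a standard device in local
approximation \cite{rollin}. If $\nu_C$ denotes the law of $U_C$, then
\begin{gather*}
2g_B(t)-g_B(t-x)-g_B(t+x)=\int g_{B_1}(t-y)\,\sigma(dy),\\
\sigma=\big[\nu_{B_2}*(\delta_0-\delta_x)\big]*
\big[\nu_{B_3}*(\delta_0-\delta_{-x})\big].
\end{gather*}
The signed measure $\sigma$ has total mass zero and variation norm at most
$4\tau_{B_2}(x)\tau_{B_3}(x)$. Its positive part carries half of its norm. As
$0\le g_{B_1}\le M_{B_1}$, the integral is at most
$2M_{B_1}\tau_{B_2}(x)\tau_{B_3}(x)$.

Put $T_j=\Ex\,\tau_{B_j}(D_A)^2$. Equation (\ref{second}) and the Cauchy-Schwarz
inequality give $M_B-M_I\le M_{B_1}\sqrt{T_2T_3}$. By Eq.~(\ref{var}),
\[
(M_B-M_I)^2\,v_{B_1}\le T_2T_3 .
\]
Add this inequality to its two cyclic permutations. On the left use
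$v_{B_1}+v_{B_2}+v_{B_3}\ge v_B\ge1/(12M_B^2)$. On the right use
$T_1T_2+T_2T_3+T_3T_1\le(T_1+T_2+T_3)^2/3$. The result is
\begin{equation}
1-\frac{M_I}{M_B}\le2\,(T_1+T_2+T_3).
\label{three}
\end{equation}

\medskip\noindent{\it Step 4: the weights.}
Give each $i\in I$ a uniformly random color in $\{1,2,3\}$, independently of
everything else. Let $\xi_i$ be the indicator of color 1. Define
\begin{equation}
R_C=\sum_{i\in C}\xi_iL_i^2,\qquad w_i=\Ex\,\frac{\xi_iL_i^2}{R_I},
\label{weights}
\end{equation}
with $0/0=0$. So $w_i$ is the mean share of side $i$ in the squared diagonal of a
random box. These weights do not depend on $A$. They sum to at most one, and they
are equal for identical components.

Let $B_j$ consist of the elements of $B$ with color $j$. Averaging
Eq.~(\ref{three}) over the colors and using Eq.~(\ref{shift}), we get
\begin{equation}
1-\frac{M_I}{M_B}\le6\,\Ex\,\phi_{R_B}(D_A^2),
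\label{six}
\end{equation}
where $R_B$ is independent of all the variables indexed by $A$.

Let $\zeta_i$ be further independent Bernoulli variables of mean $1/6$. By
Eq.~(\ref{segment}), $\zeta_i|D_i|$ is stochastically smaller than
$\xi_iL_i\Theta_i$. For fixed $s\ge0$, with all sums taken over $i\in A$,
\begin{align}
\Ex\,\phi_s(D_A^2)
&\le\Ex\,\phi_s\Big(\sum D_i^2\Big)
\le6\,\Ex\,\phi_s\Big(\sum\zeta_iD_i^2\Big)\nonumber\\
&\le6\,\Ex\,\phi_s\Big(\sum\xi_iL_i^2\Theta_i^2\Big)
\le6\,\Ex\,\phi_s(R_A/3).
\label{chain}
\end{align}
The first inequality is Jensen's inequality over the independent signs of the
$D_i$. The second follows by averaging over the $\zeta_i$ in
$\phi_s(y')\ge(y'/y)\phi_s(y)$, which holds for $0\le y'\le y$. The third is the
stochastic comparison. The fourth is Jensen's inequality over the $\Theta_i$,
with $\Ex\,\Theta_i^2=1/3$.

By considering $y\le3s/2$ and $y>3s/2$ separately, one checks that
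\[
\phi_s(y/3)\le\frac53\,\frac{y}{y+s}\qquad(y,s\ge0).
\]
Now take $s=R_B$ in Eq.~(\ref{chain}) and insert the result in Eq.~(\ref{six}):
\[
1-\frac{M_I}{M_B}\le6\cdot6\cdot\frac53\;\Ex\,\frac{R_A}{R_A+R_B}=60\,w(A).
\]
This is Eq.~(\ref{key}). \hfill$\square$
\medskip

Because Eq.~(\ref{key}) holds at every temperature, we can again add an
environment.

\medskip\noindent{\bf Theorem 3.} {\it Take $N$ identical concave components, any
environment, any $E$ with $W_N(E)>0$ and any $\beta>0$. For $1\le k<N$,
\begin{equation}
\rho_k\,P_k\le e^{\Delta}\gamma_\beta^{\otimes k},\qquad
\rho_k=\max\Big\{1-\frac{60k}N,\ \sqrt{\frac{N-k}{12N}}\Big\}.
\label{rho}
\end{equation}
In particular $d(P_k,\gamma_\beta^{\otimes k})\le\Delta+60k/N$.}

\smallskip\noindent{\it Proof.}
Equation (\ref{key}) gives $M_N\ge(1-60k/N)M_{N-k}$. Equation (\ref{var}) gives
$M_N^2/M_{N-k}^2\ge v_{N-k}/(12v_N)\ge(N-k)/(12N)$. Both hold at every
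temperature, so Lemma 2 applies with $\rho=\rho_k$. The distance is then at most
$1-\rho_ke^{-\Delta}\le\Delta+1-\rho_k$. \hfill$\square$
\medskip

Thus a small fraction of the components is canonically distributed whenever the
total entropy is close to a supporting line, and the error can be stated without
any further knowledge of the Hamiltonian.

\section*{The best constant: an open problem}

Three examples, with identical components and no environment, show which features
of Eq.~(\ref{main}) are necessary.

\smallskip\noindent{\it Concavity cannot be dropped.}
Let $E=N\ge2$. Give each component three states, of energies $0,1,N$ and weights
$1,1,2^N/N$. The allowed configurations form two families of weight $2^N$ each.
In the first, all energies lie in $\{0,1\}$. In the second, one energy is $N$ and
the others vanish. Hence $P(H_1=1)=1/4$ and $P(H_1=H_2=1)=1/8$. If a product law is
at distance $\eta$ from $P_2$, then $1/8-\eta\le(1/4+\eta)^2$. This forces
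$\eta>1/25$, for every $N$.

\smallskip\noindent{\it The usual temperature cannot replace Eq.~(\ref{hertz}).}
It is customary to choose $\beta$ so that the canonical mean energy is $E/N$.
Take $H(x)=x$ on $[0,1]$ and $E=N/2$. The customary choice is $\beta=0$, the
uniform law. If $S$ is a sum of $N$ independent uniform variables on $[0,1]$,
symmetry and the central limit theorem give
\[
d(P_1,\gamma_0)\ge\frac12-\int x_1\,dP
=\frac{\Ex|S-N/2|}{N}\sim\frac1{\sqrt{6\pi N}} .
\]
With the temperature (\ref{hertz}) the error is at most $60/N$. This example is at
the critical energy of Ref.~\onlinecite{jp}. It shows that this endpoint must be
excluded from the $k/N$ estimate in Theorem A of the arXiv version of that paper.

\smallskip\noindent{\it The order $k/N$ is exact.}
Take $H(x)=(x-1)_+$ on $(0,\infty)$. Then $V_1(u)=1+u$ and
$V_N(E)=\sum_j\binom NjE^j/j!$. As $E\downarrow0$, the $P$-probability that all
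energies vanish tends to one. At the same time $\beta\to N$, and
$\gamma_\beta(H=0)=\beta/(\beta+1)\to N/(N+1)$. Therefore
\[
d(P_k,\gamma_\beta^{\otimes k})\longrightarrow
1-\Big(\frac N{N+1}\Big)^k\ge\frac k{N+k}.
\]
Under the canonical law about one component of the whole system is excited, so no
Gaussian approximation is available here.

\medskip
Let $d^*(N,k)$ be the supremum of the left side of Eq.~(\ref{main}) over all
concave components and all energies. We have proved
\begin{equation}
\frac k{N+k}\le d^*(N,k)\le60\,\frac kN\qquad(1\le k\le N).
\end{equation}
The best absolute constant therefore lies between 1 and 60. We have not
determined it. Is it true that $d^*(N,k)\le k/N$?

\section*{APPENDIX: \underline{The same bounds on the energy surface}}

Keep the setting of Theorem 3, and suppose that for some integer $r$ the energy of
$r$ components has a nondecreasing density of states $\omega$, with
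$V_r(t)=\int_0^t\omega$. For power laws one can take $r=\lceil b\rceil$. If each
component has a quadratic kinetic term one can take $r=2$, because two momentum
coordinates have a constant density of states.

Write $\omega(t)=\chi([0,t])$ for a measure $\chi$ on $[0,\infty)$. Then
$\int e^{-\beta x}\chi(dx)=\beta Z^r$. By Fubini's theorem, for $n\ge r$ the
density of states of $n$ components and the environment is
\begin{equation}
W_n'(t)=\int W_{n-r}(t-x)\,\chi(dx),
\label{dos}
\end{equation}
where the prime denotes the right derivative. The microcanonical marginal $Q_k$
at energy $E$ is the law with density $W_{N-k}'(E-h)/W_N'(E)$, where $h$ is again
the energy of the $k$ components.

\medskip\noindent{\bf Theorem 4.} {\it Let $k+r<N$ and $\beta=W_N'(E)/W_N(E)$.
Then
\begin{equation}
\rho_{k+r}\,Q_k\le e^{\Delta}\gamma_\beta^{\otimes k},\qquad
d(Q_k,\gamma_\beta^{\otimes k})\le\Delta+60\,\frac{k+r}N .
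\end{equation}
For power laws, $\rho_{k+r}$ can be replaced by $\sqrt{1-(k+r)/N}$.}

\smallskip\noindent{\it Proof.}
By Eq.~(\ref{dos}), $W_N$ is convex. Since $W_N(0)=0<W_N(E)$, we have $\beta>0$.
Insert Eq.~(\ref{transfer}), with $k+r$ in place of $k$, into Eq.~(\ref{dos}):
\begin{align*}
\rho_{k+r}\,W_{N-k}'(E-h)
&\le e^{\Delta}Z^{-k-r}e^{-\beta h}\,W_N(E)\int e^{-\beta x}\chi(dx)\\
&=e^{\Delta}Z^{-k}e^{-\beta h}\,W_N'(E).
\end{align*}
Dividing by $W_N'(E)$ gives the density bound, and the distance bound follows as in
Theorem 3. For power laws, use the value of $\rho$ from the proof of Theorem 1.
\hfill$\square$
\medskip

Without an environment, $\Delta=0$ at every energy. The marginals of the energy
surface and of the volume it encloses are then both within $60(k+r)/N$ of the same
canonical law.

\end{document}
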